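\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\subjclass[2020]{Primary 11G20; Secondary 11G25, 14G15.}

\begin{document}

\title{The least genus of a space-filling curve over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety of dimension $n\ge2$ over $\FF_q$, and let $Q$ be a large power of $q$.
We show that the least genus of a curve whose $\FF_Q$-points map onto $X(\FF_Q)$ has order $Q^{n-1/2}$, which is the order of the lower bound given by the Hasse-Weil inequality.
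Smooth complete intersections through all the points have genus of order at least $Q^n$.
If $X$ is affine and \'etale over $\Aff^n$, our curve is smoothly embedded in $X$ and defined over $\FF_q$.
For a fixed square $q$, we also show that the least genus of a smooth space-filling curve in $\Aff^n$ is asymptotic to $q^n/(\sqrt q-1)$ as $n$ grows.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, geometrically irreducible, quasi-projective variety of dimension $n\geq2$ over a finite field $\FF_q$ of characteristic $p$, and let $Q$ be a power of $q$.
A \emph{curve} is always smooth and geometrically irreducible, and its genus is that of its smooth projective model.
We say that a curve $C/\FF_Q$ \emph{fills} $X$ if there is a morphism $C\to X$ over $\FF_Q$ which maps $C(\FF_Q)$ onto $X(\FF_Q)$.
Let $\gamma(X,Q)$ be the least genus of such a curve.
The Hasse-Weil bound gives $\#X(\FF_Q)\le Q+1+2\gamma(X,Q)\sqrt Q$, and so, by the Lang-Weil estimate,
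\begin{equation}\label{lower}
  \gamma(X,Q)\ge\left(\tfrac12+o(1)\right)Q^{n-1/2}\qquad(Q\to\infty).
\end{equation}

Katz \cite{Katz} constructed curves through all the rational points of an affine space, and asked whether every smooth projective variety contains such a curve.
Gabber \cite{Gabber} and Poonen \cite{Poonen} showed that it does, by proving Bertini theorems over finite fields.
Their theorems settle existence, but leave open how small the genus can be.
A hypersurface section of $X$ which contains $X(\FF_Q)$ has degree at least a constant times $Q$.
By adjunction, a curve which is a smooth complete intersection of such sections has genus at least a constant times $Q^n$.
This exceeds \eqref{lower} by a factor of $\sqrt Q$.

For some affine spaces the smaller order is known to be the true one.
The affine Suzuki curve passes through all points of $\Aff^2(\FF_Q)$ when $Q$ is an odd power of $2$ \cite{HS}, and the affine Ree curve passes through all points of $\Aff^3(\FF_Q)$ when $Q$ is an odd power of $3$ \cite{Ped}.
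Their genera have order $Q^{3/2}$ and $Q^{5/2}$.
Lauter \cite{Lauter} identified their function fields as ray class fields of $\FF_Q(x)$ in which all finite rational places split.
The case of a general affine space in fixed characteristic is implicit in the study of these ray class fields by Lauter and Auer \cite{Auer}.
We know of no earlier bound of the right order for general $X$.

In this paper we prove that for every $X$ there is a constant $c$ with
\[
  \left(\tfrac12+o(1)\right)Q^{n-1/2}\le\gamma(X,Q)\le c\,Q^{n-1/2}\qquad(Q\to\infty).
\]
One cannot obtain this by interpolation.
Prescribing the values of a function at $Q^n$ points requires degree about $Q^n$ in general, and pulling back a branched cover $X\to\PP^n$ along a map of that degree then creates too much ramification.
We use instead abelian covers of the line whose coordinate functions have small degree and nevertheless take every possible tuple of values.

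The paper is arranged as follows.
In section \ref{sec Y} we describe these covers and bound the genus of a pullback.
In section \ref{sec etale} we treat affine varieties which are \'etale over $\Aff^n$, a class which contains a dense open subset of every $X$.
There our curve is closed in $X$ and defined over $\FF_q$.
In section \ref{sec general} we prove the upper bound for all $X$.
In this generality the map $C\to X$ cannot be required to be an embedding, since a smooth plane curve containing $\PP^2(\FF_Q)$ has genus at least $Q(Q-1)/2$.
In section \ref{sec large} we fix $q$ and let the dimension grow.
We show that $\gamma(\Aff^n,q)$ has order $q^n$, and we find the leading constant when $q$ is a square.

\section{The Curve $Y$}\label{sec Y}

In this section we record two estimates for later use.
The first concerns equations of the same shape as those of the Suzuki and Ree curves, and is proved by the usual Artin-Schreier reduction.

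Let $r$ be the least power of $p$ with $r^2>Q$.
Then $r\le p\sqrt Q$, and $s=Q/r$ is an integer smaller than $r$.
Given polynomials $f_1,\ldots,f_l\in\FF_Q[x]$ of degrees $1\le d_1<\cdots<d_l$, let $Y\subset\Aff^{l+1}$ be defined by
\begin{equation}\label{Y}
  y_j^Q-y_j=f_j(x)^r(x^Q-x),\qquad j=1,\ldots,l.
\end{equation}
Then $Y$ contains $\Aff^{l+1}(\FF_Q)$, and $x\colon Y\to\Aff^1$ is an \'etale torsor under the group $\FF_Q^l$, which acts by translating the $y_j$.
By a \emph{subcover} we mean the quotient of $Y$ by a subgroup of $\FF_Q^l$.

\begin{proposition}\label{prop Y}
The scheme $Y$ is a curve, and $Y\to\Aff^1$ is totally ramified at infinity.
A subcover of degree $k$ has genus at most $kd_lr/2$.
If $y_j$ is a function on this subcover, then its degree there is at most $k(1+d_j)$.
\end{proposition}

\begin{proof}
Write $\Tr(Z)=Z+Z^p+\cdots+Z^{Q/p}$.
Every subgroup of index $p$ in $\FF_Q^l$ is the kernel of $b\mapsto\Tr(\sum c_jb_j)$ for some nonzero $c\in\FF_Q^l$.
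The corresponding subcover is generated by $z=\Tr(\sum c_jy_j)$, which satisfies
\[
  z^p-z=f^r(x^Q-x)=(fx^s)^r-f^rx,\qquad f=\sum c_j^{1/r}f_j .
\]
The degree $d$ of $f$ is one of the $d_j$.
After subtracting a polynomial in $x$ from $z$, we may replace the right side by $fx^s-f^rx$.
Since $s<r$, this polynomial has degree $dr+1$, which is prime to $p$.
So this subcover is ramified at infinity, with conductor exponent $dr+2$.

It follows that the inertia group at infinity lies in no subgroup of index $p$.
It is therefore all of $\FF_Q^l$, and $Y$ is geometrically irreducible.
For a subcover of degree $k$ and genus $g$, the conductor-discriminant formula gives
\[
  2g-2\le-2k+(k-1)(d_lr+2),\]
whence $g\le kd_lr/2$.
Finally, $x$ has a single pole of order $k$ on the subcover, so by \eqref{Y} the only pole of $y_j$ has order $k(Q+d_jr)/Q\le k(1+d_j)$.
\end{proof}

We shall use Castelnuovo's inequality (\cite{Sticht}, Theorem 3.11.3).
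If a function field $F$ over a perfect constant field is the composite of subfields $F_1,F_2$ of genera $g_1,g_2$ and indices $k_1,k_2$, then
\[
  g(F)\le k_1g_1+k_2g_2+(k_1-1)(k_2-1).
\]

\begin{lemma}\label{pullback}
Let $Z\to\Aff^M$ be an \'etale morphism of finite type over $\FF_q$.
There is a constant $c$, independent of $Q$, with the following property.
Let $B/\FF_Q$ be a curve, and let $\beta\colon B\to\Aff^M$ be a morphism whose coordinates have degree at most $H$.
If $C=B\times_{\Aff^M}Z$ is geometrically irreducible, then $g(C)\le c\,(g(B)+H)$.
\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $\Aff^M$.
By the local structure theorem for \'etale morphisms, $Z$ is covered by finitely many open sets, each isomorphic over $\Aff^M$ to an open subscheme of $\Spec R[t]/(P)$ for a monic polynomial $P\in R[t]$.
(Denominators in $P$ may be removed by rescaling $t$.)
Let $a$ bound the degrees of these polynomials and of their coefficients.

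The generic point of $C$ maps to one of the open sets.
Hence $\FF_Q(C)=\FF_Q(B)(t)$, where $t$ is a root of the pullback of some $P$, and $C\to B$ has degree at most $a$.
Let $\Delta$ be the sum of the pole divisors of the coordinates of $\beta$.
The coefficients of the monic equation for $t$ lie in $L(a\Delta)$, so the pole divisor of $t$ is at most the pullback of $a\Delta$.
Thus $t$ has degree at most $a^2MH$.
If $t$ is constant then $g(C)=g(B)$.
Otherwise Castelnuovo's inequality for $\FF_Q(B)$ and $\FF_Q(t)$ gives $g(C)\le ag(B)+a^3MH$.
\end{proof}

We shall also use the Chebotarev theorem in the following form, which is a consequence of the Lang-Weil estimate.
Consider a finite \'etale cover of a geometrically irreducible variety $\Omega/\FF_q$, with arithmetic monodromy group $G$ and geometric monodromy group $G_0$.
As $m\to\infty$, the Frobenius classes of the points of $\Omega(\FF_{q^m})$ become equidistributed in the coset of $G_0$ of degree $m$.

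\section{\'Etale Covers of Affine Space}\label{sec etale}

In this section we obtain embedded curves by pulling back $Y$.

\begin{theorem}\label{thm etale}
Suppose that $X$ is affine and admits an \'etale morphism to $\Aff^n$.
There is a constant $c$ such that, for every power $Q$ of $q$, some closed curve $C\subset X$ defined over $\FF_q$ satisfies
\[
  C(\FF_Q)=X(\FF_Q),\qquad g(C)\le c\,Q^{n-1/2}.
\]
\end{theorem}

The first lemma is due to Achinger \cite{Achinger}, following Kedlaya \cite{Kedlaya}.
We include its short proof.

\begin{lemma}\label{finite}
There is a finite \'etale morphism $\pi\colon X\to\Aff^n$ over $\FF_q$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_n$ be \'etale coordinates, and let $u_{n+1},\ldots,u_N$ be the $p$th powers of a set of generators of $\mathcal O(X)$.
Then $\mathcal O(X)$ is finite over $\FF_q[u_1,\ldots,u_N]$, and $du_i=0$ for $i>n$.
If $N>n$, the $u_i$ are algebraically dependent.
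By Nagata's substitution, $u_N$ is then integral over the ring generated by the elements $u_i-u_N^{a_i}$ with $i<N$, for suitable positive integers $a_i$.
This substitution does not change any $du_i$.
Repeating it until $N=n$ gives $\pi$.
\end{proof}

Let $\widehat X\to\Aff^n$ be a Galois closure of $\pi$, and let $G$ be its group.
We write $x,y_1,\ldots,y_{n-1}$ for the coordinates on $\Aff^n$.

\begin{lemma}\label{Sigma}
There is a finite set $\Sigma$ of closed points of $\Aff^n$, of distinct degrees, such that
\begin{enumerate}[(i)]
\item $x(\xi)$ generates the residue field of $\xi$ for every $\xi\in\Sigma$,
\item every conjugacy class of $G$ is the Frobenius class of a point of $\Sigma$,
\item $\pi^{-1}(\Sigma)$ contains two closed points of coprime degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $\Aff^n(\FF_{q^j})$ whose first coordinate does not generate $\FF_{q^j}$ over $\FF_q$ form a proportion $O(q^{-j/2})$.
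By the Chebotarev theorem, each conjugacy class of $G$ is attained by a proportion of $\Aff^n(\FF_{q^j})$ bounded away from zero, for infinitely many $j$.
This gives points of distinct degrees satisfying (i) and (ii).
By the Lang-Weil estimate, for every large $j$ there is a point of $X(\FF_{q^j})$ at which $x\circ\pi$ generates $\FF_{q^j}$.
Add the images of two such points, for two large consecutive values of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm etale}]
Let $D$ be the sum of the degrees of the points of $\Sigma$.
If $\xi\in\Sigma$ has residue field not contained in $\FF_Q$, then $x(\xi)^Q\ne x(\xi)$ by (i).
By (i) and the Chinese remainder theorem, there are $f_j\in\FF_q[x]$ of degree $D+j$, for $1\le j\le n-1$, with
\[
  f_j(x(\xi))^r=\frac{y_j(\xi)^Q-y_j(\xi)}{x(\xi)^Q-x(\xi)}
\]
for all such $\xi$.
The resulting curve $Y$ is defined over $\FF_q$, and contains both $\Aff^n(\FF_Q)$ and $\Sigma$.
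Put $C=\pi^{-1}(Y)$.
It is smooth and closed in $X$, and contains $X(\FF_Q)$.

For irreducibility we use an argument of Katz \cite{Katz}.
By (ii), the stabilizer of a connected component of the preimage of $Y$ in $\widehat X$ meets every conjugacy class of $G$.
No proper subgroup of a finite group does this, so the preimage is connected, and so is $C$.
The degree of the constant field of $C$ over $\FF_q$ divides the degree of every closed point of $C$.
By (iii), $C$ is geometrically irreducible.

The number $D$ does not depend on $Q$.
By Proposition \ref{prop Y}, the genus of $Y$ is $O(Q^{n-1/2})$ and its coordinates have degree $O(Q^{n-1})$.
Now apply Lemma \ref{pullback}.
\end{proof}

\section{Quasi-Projective Varieties}\label{sec general}

In this section $X$ is any variety as in the introduction.
The field size $Q$ is taken sufficiently large, and implied constants depend only on $X$.

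\begin{theorem}\label{thm main}
We have $\gamma(X,Q)=O(Q^{n-1/2})$ as $Q\to\infty$ through powers of $q$.
\end{theorem}

Theorem \ref{thm etale} gives a bounded number of curves which together pass through $X(\FF_Q)$, and the difficulty is to get a single one.
We slice $X$ by a pencil, and fill each rational member of the pencil several times over, using several random systems of coordinates.
The systems used for one member are indexed by a completely split fiber of a cover $T\to\PP^1$ of genus $O(\sqrt Q)$.

Embed $X$ in a projective space over $\FF_q$, and let $V$ be the vector space of forms of degree $6$.
The \emph{jet} of a form at $z\in X$ is its image in $\mathcal O_{X,z}/\mathfrak m_z^2$, under a local trivialization of $\mathcal O(6)$.
Using products of linear forms, one sees that the jets of an element of $V$ at three distinct points may be prescribed independently.
The same is true of its values at six distinct points together with its differential at any one of them.
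Let
\[
  Z=\{(z,F_1,\ldots,F_n)\in X\times V^n : \text{all }F_i(z)=0,\ \ dF_1\wedge\cdots\wedge dF_n\neq0\text{ at }z\}.
\]
The projection $Z\to V^n$ is \'etale.
It is finite, of some degree $d$, over a dense open set $\Omega\subset V^n$.

\begin{lemma}\label{monodromy}
There is $\delta>0$ such that, for all large $Q$, there are subsets $\Omega_1,\Omega_2$ of $\Omega(\FF_Q)$, each of density at least $\delta$ in $V^n(\FF_Q)$, with the following property.
A subgroup of $S_d$ is transitive if, for $i=1$ and $i=2$, it contains an element with the cycle type of Frobenius at some point of $\Omega_i$.
\end{lemma}

\begin{proof}
Consider the scheme of ordered $6$-tuples of distinct points in a fiber of $Z\to V^n$.
By the remarks on interpolation, it is a nonempty open subset of a vector bundle over the variety of $6$-tuples of distinct points of $X$.
It is therefore geometrically irreducible.
So $d\ge6$, and the geometric monodromy group over $\Omega$ is $6$-transitive.
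A $6$-transitive subgroup of $S_d$ contains $A_d$; this is a consequence of the classification of finite simple groups \cite{Cameron}.

The Frobenius coset for $\FF_Q$ thus contains all permutations of at least one sign.
If it contains the $d$-cycles, let $\Omega_1=\Omega_2$ be the set of points at which Frobenius is a $d$-cycle.
Otherwise it contains the cycle types $(d-1,1)$ and $(d-2,2)$, and we let $\Omega_1$ and $\Omega_2$ be the corresponding sets.
No intransitive group contains both of these types.
The bound on the densities follows from the Chebotarev theorem.
\end{proof}

We may take $\Omega$, and hence each $\Omega_i$, to be invariant under scaling of $F_1$.
Call a form $F_1\in V(\FF_Q)$ \emph{$i$-good} if $(F_1,\ldots,F_n)\in\Omega_i$ for a proportion at least $\delta/2$ of all $(F_2,\ldots,F_n)$.
A proportion at least $\delta/2$ of all forms are $i$-good.

\begin{lemma}\label{pencil}
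There are $G,G'\in V(\FF_Q)$ such that the forms $G_x=G+xG'$ and $G_\infty=G'$ have the following properties.
\begin{enumerate}[(i)]
\item For each $z\in X(\FF_Q)$ there is $x\in\PP^1(\FF_Q)$ with $G_x(z)=0$ and $dG_x\ne0$ at $z$.
\item There are distinct $x_1,x_2\in\FF_Q$ such that $G_{x_i}$ is $i$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $G$ and $G'$ independently and uniformly.
Condition (i) holds at $z$ if their jets at $z$ are linearly independent.
The jets are dependent with probability
\[
  1-(1-Q^{-n-1})(1-Q^{-n})=(1+o(1))Q^{-n},
\]
and these events are independent for any three points $z$.
There are $(1+o(1))Q^n$ points.
By the Bonferroni inequality, (i) holds with probability at least
\[
  1-1+\tfrac12-\tfrac16+o(1)=\tfrac13+o(1).
\]
The forms $G_x$ with $x\in\FF_Q$ are uniform and pairwise independent.
By Chebyshev's inequality, for each $i$ at least two of them are $i$-good with probability $1-O(1/Q)$.
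So (i) and (ii) hold together with positive probability.
\end{proof}

Let $\kappa$ be the least power of $p$ greater than $n$.

\begin{lemma}\label{base}
There are covers $B\to T\to\PP^1_x$ of projective curves over $\FF_Q$, of degrees $Q^{n-1}$ and $\kappa$, functions $y_2,\ldots,y_n$ on $B$, and a divisor $D$ on $T$, such that
\begin{enumerate}[(i)]
\item every point of $\PP^1(\FF_Q)$ splits completely in $B$,
\item $(y_2,\ldots,y_n)$ maps the fiber over each point of $T(\FF_Q)$ bijectively onto $\FF_Q^{n-1}$,
\item $g(B)=O(Q^{n-1/2})$, and each $y_j$ has degree $O(Q^{n-1})$,
\item $D$ is effective of degree $O(\sqrt Q)$, its support avoids $T(\FF_Q)$, and the values of a function in $L(D)$ at any $\kappa$ points of $T(\FF_Q)$ may be prescribed independently.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the curve $Y$ over the $u$-line with $l=n$ and $f_j=u^j$.
Let $T_0$ be a subcover of degree $\kappa$ whose function field is contained in $\FF_Q(u,y_1)$, and let $B_0$ be the subcover obtained from $T_0$ by adjoining $y_2,\ldots,y_n$.
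Choose a monic irreducible quadratic $h\in\FF_Q[x]$, and let $T$ and $B$ be the smooth projective models of the pullbacks of $T_0$ and $B_0$ under $u=1/h(x)$.

This double cover of the $u$-line is unramified over $u=\infty$, where $B_0$ is totally ramified.
So $T$ and $B$ are geometrically irreducible and have the stated degrees.
The function $u$ maps all of $\PP^1(\FF_Q)$ into $\FF_Q$, which gives (i) and (ii).
Castelnuovo's inequality gives
\[
  g(T)\le2g(T_0)+\kappa,\qquad g(B)\le2g(B_0)+\kappa Q^{n-1}.
\]
Proposition \ref{prop Y} now gives (iii), as well as $g(T)=O(\sqrt Q)$.
Let $D$ be the least multiple of the zero divisor of $h$ on $T$ having degree at least $2g(T)+\kappa$.
Then (iv) follows from the Riemann-Roch theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix the data of Lemmas \ref{pencil} and \ref{base}.
Let $\lambda\in\FF_Q(x)$ be the quotient of a monic irreducible quadratic by a monic irreducible cubic.
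For $2\le j\le n$, choose $A_j,A_j'\in V(\FF_Q)\otimes L(D)$ independently and uniformly.
Define a rational map $\beta=(F_1,\ldots,F_n)$ from $B$ to $V^n$ by
\[
  F_1=\lambda(x)(G+xG'),\qquad F_j=A_j+y_jA_j'\quad(2\le j\le n).
\]
It is regular at every rational point of $B$.
At such a point over $x\in\PP^1(\FF_Q)$, the value of $F_1$ is a nonzero multiple of $G_x$.
By Lemma \ref{base}, the coordinates of $\beta$ have degree $O(Q^{n-1/2})$.
Let $B^\circ$ be the domain of $\beta$, and put $C=B^\circ\times_{V^n}Z$.
We show that, with positive probability, $C$ is geometrically irreducible and $C(\FF_Q)$ maps onto $X(\FF_Q)$.
Lemma \ref{pullback} then gives $g(C)=O(Q^{n-1/2})$.

Let $z\in X(\FF_Q)$.
Take $x$ as in Lemma \ref{pencil}(i), and let $t\in T(\FF_Q)$ lie over $x$.
The forms $A_j(t)$ and $A_j'(t)$ are independent and uniform.
With probability at least $1-n/Q$, none of the forms $A_j'(t)$ vanishes at $z$.
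In that case, by Lemma \ref{base}(ii), there is a unique rational point $b$ over $t$ such that $F_2(b),\ldots,F_n(b)$ all vanish at $z$.
Condition on the forms $A_j'(t)$ and on the values of the forms $A_j(t)$ at $z$; these determine $b$.
The differentials of $F_2(b),\ldots,F_n(b)$ at $z$ are still independent and uniform.
They fail to extend the nonzero vector $dG_x$ to a basis with probability at most
\[
  Q^{1-n}+Q^{2-n}+\cdots+Q^{-1}\le n/Q.
\]
Thus, with probability at least $1-2n/Q$, there is a rational point of $C$ over $t$ which maps to $z$.
By Lemma \ref{base}(iv), these events are independent for the $\kappa$ points $t$ over $x$.
Since $\kappa>n$, the probability that some $z$ is missed is at most
\begin{equation}\label{missed}
  \#X(\FF_Q)\,(2n/Q)^\kappa=O(1/Q).
\end{equation}

Next fix rational points $b_1,b_2$ of $B$ over the points $x_1,x_2$ of Lemma \ref{pencil}(ii).
By Lemma \ref{base}(iv), the forms $F_j(b_i)$ with $j\ge2$ and $i=1,2$ are independent and uniform.
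So with probability at least $\delta^2/4$ we have $\beta(b_1)\in\Omega_1$ and $\beta(b_2)\in\Omega_2$.
In this case Lemma \ref{monodromy} shows that the arithmetic monodromy group of $C$ over $\beta^{-1}(\Omega)$ is transitive.
As $C\to B^\circ$ is \'etale, $C$ is smooth and each of its components dominates $B$.
Hence $C$ is irreducible.

For large $Q$ the probability $\delta^2/4$ exceeds \eqref{missed}.
So for some choice of the $A_j$ and $A_j'$, the scheme $C$ is irreducible and $C(\FF_Q)$ maps onto $X(\FF_Q)$.
In particular $C$ has a smooth rational point, and is therefore geometrically irreducible.
\end{proof}

\section{Affine Spaces of Large Dimension}\label{sec large}

In this section the field $\FF_q$ is fixed and $n$ grows.
The constant in Theorem \ref{thm etale} depends on $n$, so a different argument is needed.
Since no cover has to be pulled back, we are now free to interpolate.
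Write $N_q(g)$ for the largest number of rational points on a projective curve of genus $g$ over $\FF_q$.

\begin{theorem}\label{thm large}
For $n\ge3$ we have
\[
  \gamma(\Aff^n,q)=\min\{g: N_q(g)\ge q^n\},
\]
and this genus is attained by a closed curve in $\Aff^n$.
As $n\to\infty$, the ratio $\gamma(\Aff^n,q)/q^n$ stays between two positive constants.
If $q$ is a square, the ratio tends to $1/(\sqrt q-1)$.
\end{theorem}

\begin{lemma}\label{embed}
Let $n\ge3$, and let $C/\FF_q$ be a projective curve with at least $q^n$ rational points.
Then some open subset of $C$ is isomorphic to a closed curve in $\Aff^n$ containing $\Aff^n(\FF_q)$.
\end{lemma}

\begin{proof}
Choose $S\subset C(\FF_q)$ and a bijection $\iota=(\iota_1,\ldots,\iota_n)\colon S\to\FF_q^n$.
We use weak approximation to choose functions $x_i$ on $C$ which agree with $\iota_i$ on $S$.
Take $x_1$ so that $x_1-\iota_1(P)$ is a uniformizer at each $P\in S$.
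Then $\FF_q(C)/\FF_q(x_1)$ is separable.
It has a generator $w$, and after multiplying $w$ by a polynomial in $x_1$ we may assume that $w$ vanishes on $S$.

Let $v$ agree with $\iota_2$ on $S$.
There are finitely many proper intermediate fields, and each contains $v+f(x_1)w$ for at most one polynomial $f$.
So we may choose $x_2$ of this form with $\FF_q(C)=\FF_q(x_1,x_2)$.
There is now a finite set $R$ of closed points containing the poles of $x_1$ and $x_2$, the zeros of $dx_1$, and every point at which $(x_1,x_2)$ fails to be injective on geometric points.
Choose $x_3$ with a pole at each point of $R\setminus S$, and choose the remaining $x_i$ with no further condition.

Let $C^\circ$ be the open set on which all the $x_i$ are regular.
It is the preimage of $\Aff^n$ under a morphism $C\to\PP^n$, so $C^\circ\to\Aff^n$ is proper.
This map is unramified, because $dx_1$ has no zero on $C^\circ$.
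Two distinct geometric points with the same image would both lie in $S$, which is impossible since $\iota$ is injective.
Hence the map is a closed immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm large}]
A curve which fills $\Aff^n$ has at least $q^n$ rational points, so the first assertion follows from Lemma \ref{embed}.
The Drinfeld-Vl\u adu\c t bound $\limsup N_q(g)/g\le\sqrt q-1$ \cite{DV} gives
\[
  \liminf_{n\to\infty}\gamma(\Aff^n,q)/q^n\ge1/(\sqrt q-1).
\]
The ratio is bounded above because $\liminf N_q(g)/g>0$ \cite{EHKPWZ}.

Now let $q=\ell^2$.
We use the following facts about Drinfeld modular curves \cite{Gekeler}.
Let $N\in\FF_\ell[T]$ be a product of two distinct monic primes, different from $T$, of degrees $e_1$ and $e_2$.
Put $\varepsilon=(\ell^{e_1}+1)(\ell^{e_2}+1)$.
Then the reduction of $X_0(N)$ modulo $T$ has genus $\varepsilon/(\ell^2-1)+O(1)$, and has at least $\varepsilon/(\ell+1)$ points over $\FF_q$.
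Taking $e_1=1$ and $e_2=2n$ gives a curve with more than $q^n$ rational points and genus $q^n/(\ell-1)+O(1)$.
\end{proof}

\begin{remark*}
Theorems \ref{thm etale} and \ref{thm main} determine only the order of magnitude of $\gamma(X,Q)$.
Their constants depend on $p$ through the choice of $r$, and the method gives no saving over $Q^n$ when $Q$ runs through the primes.
We do not know whether the curve in Theorem \ref{thm main} can be embedded in $X$ when $n\ge3$.
\end{remark*}

\end{document}
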